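\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\PPn}{{\PP^n}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Locally Free Arrangements With Integral Roots]
{Locally Free Arrangements With Integral Roots Need Not Be Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 3$ we construct hyperplane arrangements in $\PPn$ that are
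locally free and not free, although all the roots of their characteristic
polynomial are positive integers. Almost every set of roots occurs, and every
locally free arrangement is contained in such an example.
\end{abstract}

\maketitle

An arrangement of hyperplanes in the complex projective space $\PPn$ is
\emph{free} if its sheaf of logarithmic vector fields is a sum of line bundles.
Terao \cite{Ter} proved that the roots of the characteristic polynomial of a
free arrangement are integers. The converse fails in $\PP^2$ (cf.\ \cite{OT}).
Cones over the planar examples show that it fails in every higher dimension too,
but for a local reason: their logarithmic sheaves are not vector bundles. This
leads to the following question, which to our knowledge goes back to Yoshinaga's
survey \cite{Yos2}.

\begin{question}
Let $\cA$ be a locally free arrangement in $\PPn$, with $n\ge 3$, whose
characteristic polynomial is a product of linear factors over $\ZZ$. Is $\cA$
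free?
\end{question}

A positive answer would reduce to $\PP^2$ Terao's conjecture that freeness
depends only on the intersection lattice. Indeed, by induction on the rank, an
essential arrangement with the lattice of a free one would be locally free, and
it has the same polynomial. There are positive results under further hypotheses.
For $n\ge3$, a locally free arrangement is free if one of its Ziegler
restrictions is free (Yoshinaga \cite{Yos1}). Any arrangement is free if it has
a free restriction to one of its hyperplanes whose characteristic polynomial
divides its own (Abe \cite{Abe}).

We show that the answer is negative in every dimension. For $n=3$ an example is
given by the $15$ planes
\begin{equation}\label{fifteen}
x_0\,x_3\,(x_1+x_2+x_3)\prod_{j=1}^{6}(x_1-jx_0)(x_2-jx_0)=0,
\end{equation}
whose characteristic polynomial is $(t-1)(t-3)(t-4)(t-7)$.

Given $\delta>0$, we say that real numbers $e_1<\dots<e_n$ are
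\emph{$\delta$-spaced} if $e_1\ge\delta e_n>0$ and $e_i-e_{i-1}\ge\delta e_n$
for $i=2,\dots,n$. We prove:

\begin{thm}\label{main}
Let $n\ge 3$, let $\delta>0$, and let $\cB$ be a locally free arrangement in
$\PPn$, possibly empty. There is a constant $M_0$ such that, for all
$\delta$-spaced integers $e_1<\dots<e_n$ with $e_n\ge M_0$, some arrangement
$\cA\supseteq\cB$ has the following properties:
\begin{enumerate}
\item $\cA$ is locally free;
\item the characteristic polynomial of $\cA$ is $(t-1)(t-e_1)\cdots(t-e_n)$;
\item $\cA$ is not free.
\end{enumerate}
If $\cB$ is empty, $\cA$ can be chosen defined over $\QQ$ and with an
indecomposable logarithmic bundle.
\end{thm}

Letting $\delta$ tend to $0$, we see that the root vectors $(e_1,\dots,e_n)$ of
counterexamples have density one among all $n$-tuples of positive integers.

The proof is elementary. The arrangements that we add to $\cB$ are generic
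sections of supersolvable ones, a class studied by Jambu and Papadima \cite{JP}.
Their logarithmic bundles have a presentation which extends the one of Dolgachev
and Kapranov \cite{DK} for arrangements in general position. Condition (2) then
becomes a system of equations in sums of powers, of Hilbert--Kamke type
\cite{Kam}, which we solve directly.

\vskip 1 cm
\section{\bf Introduction.}

Let $V=\CC^{n+1}$ with $n\ge3$, let $\PPn$ be the space of lines in $V$, and let
$S=\CC[x_0,\dots,x_n]$. We identify hyperplanes of $\PPn$ with linear
hyperplanes of $V$. The facts recalled here without a reference can be found in
\cite{OT}.

Let $\cA$ be a non-empty arrangement. Its \emph{flats} are the subspaces of $V$
that are intersections of hyperplanes of $\cA$. If $\mu$ is the M\"obius
function of the lattice of flats, the characteristic polynomial is
$\chi(\cA,t)=\sum_X\mu(V,X)\,t^{\dim X}$. It is divisible by $t-1$, so the
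formula
$$(-t)^{n+1}\chi(\cA,-1/t)=(1+t)\,\pi_\cA(t)$$
defines a polynomial $\pi_\cA$ of degree at most $n$. Condition (2) of theorem
\ref{main} says that $\pi_\cA(t)=\prod_i(1+e_it)$.

Let $D(\cA)$ be the module of the derivations $\theta$ of $S$ such that $\alpha$
divides $\theta(\alpha)$ for every linear form $\alpha$ defining a hyperplane of
$\cA$. We grade it by the degree of the coefficients. Let $D_0(\cA)$ be its
quotient by the multiples of the Euler derivation. If $\{x_0=0\}$ belongs to
$\cA$, then
\begin{equation}\label{dzero}
D_0(\cA)\simeq\{\theta\in D(\cA)\mid\theta(x_0)=0\}.
\end{equation}

We write $T$ for the tangent bundle of $\PPn$, and $T_\cA\subseteq T$ for the
sheaf of the vector fields tangent to all the hyperplanes of $\cA$. The sheaf
associated to $D_0(\cA)$ is $T_\cA(-1)$. The arrangement is free when $D(\cA)$
is a free module, and this happens exactly when $T_\cA$ splits. In particular
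\begin{equation}\label{test}
\cA\text{ is free}\quad\Longrightarrow\quad\HH^1(T_\cA(-1))=0.
\end{equation}

The arrangement is \emph{locally free} if, for every $P\in\PPn$, the hyperplanes
through $P$ form a free arrangement. Musta\c{t}\u{a} and Schenck \cite{MS} proved
that $\cA$ is locally free if and only if $T_\cA$ is a vector bundle, and that
in this case $\pi_\cA$ is a Chern polynomial:
\begin{equation}\label{chern}
\pi_\cA(t)=c_t\bigl(T_\cA^*(1)\bigr)\qquad\text{in }\ZZ[t]/(t^{n+1}).
\end{equation}

\vskip 1 cm
\section{\bf Grid Arrangements.}

Let $d_1,\dots,d_N$ be positive integers, with $N>n$. Given linear forms
$\ell_1,\dots,\ell_N$, put
$$f_i=\prod_{j=1}^{d_i}(\ell_i-jx_0).$$
We call the arrangement $x_0f_1\cdots f_N=0$ a \emph{grid of type}
$(d_1,\dots,d_N)$ if:
\begin{itemize}
\item[(a)] any $n$ of the forms $\ell_i$ are linearly independent modulo $x_0$;
\item[(b)] at most $n$ of the forms $f_i$ vanish at any point of $\PPn$.
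\end{itemize}
Thus a grid consists of the hyperplane at infinity and of $N$ families of
parallel hyperplanes in $\CC^n$, the families being in general position.

\begin{prop}\label{grid}
Let $\cG$ be a grid of type $(d_1,\dots,d_N)$. There is an exact sequence
\begin{equation}\label{pres}
0\rightarrow T_\cG(-1)\rightarrow\bigoplus_{i=1}^N\cO(-d_i)
\rightarrow\cO^{N-n}\rightarrow0.
\end{equation}
The arrangement $\cG$ is locally free, the bundle $T_\cG$ is indecomposable,
$h^1(T_\cG(-1))=N-n$, and
$$\pi_\cG(t)\equiv\prod_{i=1}^N(1+d_it)\pmod{t^{n+1}}.$$
\end{prop}

Let us check first that grids exist.

\begin{lemma}\label{exist}
There is a grid of every type, defined over $\QQ$.
\end{lemma}

\begin{proof}
Choose an integer $A>(n+1)\max_i d_i$ and put
$$\ell_i=x_1+i\,x_2+\dots+i^{n-1}x_n+A\,i^n x_0.$$
Condition (a) follows from the Vandermonde determinant. It implies (b) on the
hyperplane $x_0=0$, where $f_i=\ell_i^{d_i}$.

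At a point with $x_0=1$ we have $\ell_i=F(i)$, where $F$ is a polynomial of
degree $n$ with leading coefficient $A$. Suppose that $f_i$ vanishes there for
all $i$ in a set $I$ of $n+1$ indices. Then $F(i)\in\{1,\dots,d_i\}$ for
$i\in I$, and Lagrange interpolation gives
$$A=\sum_{i\in I}\frac{F(i)}{\prod_{k\in I\setminus\{i\}}(i-k)}
\le(n+1)\max_i d_i,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{grid}]
Let $W\subseteq\CC^N$ be the image of the hyperplane $\{x_0=0\}\subseteq V$
under $(\ell_1,\dots,\ell_N)$. By (a), $\dim W=n$, and a non-zero vector of $W$
has at least $N-n+1$ non-zero coordinates. Choose an $(N-n)\times N$ matrix $R$
with kernel $W$. Then any $N-n$ columns of $R$ are linearly independent.

The map $\theta\mapsto(\theta(\ell_1),\dots,\theta(\ell_N))$ identifies the
derivations that kill $x_0$ with $W\otimes S$. Such a derivation satisfies
$\theta(\ell_i-jx_0)=\theta(\ell_i)$ for all $j$, so it belongs to $D(\cG)$ if
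and only if $f_i$ divides $\theta(\ell_i)$ for all $i$. Writing
$\theta(\ell_i)=f_ig_i$ and using (\ref{dzero}), we find that $D_0(\cG)$ is the
kernel of
$$\bigoplus_{i=1}^N S(-d_i)\longrightarrow S^{N-n},\qquad
(g_i)_i\longmapsto R\cdot(f_ig_i)_i .$$
By (b), at least $N-n$ of the $f_i$ are non-zero at each point of $\PPn$. Hence
the corresponding map of vector bundles is surjective, which proves
(\ref{pres}).

It follows that $T_\cG$ is a vector bundle. Since all the $d_i$ are positive,
the cohomology sequence gives $h^1(T_\cG(-1))=N-n>0$. The dual of (\ref{pres})
is
\begin{equation}\label{dual}
0\rightarrow\cO^{N-n}\rightarrow\bigoplus_{i=1}^N\cO(d_i)
\rightarrow T_\cG^*(1)\rightarrow0,
\end{equation}
and the formula for $\pi_\cG$ follows from (\ref{chern}).

By (\ref{dual}), all the twists of $T_\cG^*$ have vanishing $\HH^i$ for
$1\le i\le n-2$, and the same is true of any direct summand. Evans and Griffith
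\cite{EG} proved that a bundle of rank $r<n$ on $\PPn$ splits if all its twists
have vanishing $\HH^i$ for $1\le i\le r-1$. So if $T_\cG$ were decomposable it
would be a sum of line bundles, which is impossible because
$\HH^1(T_\cG(-1))\neq0$.
\end{proof}

\begin{remark}
For $N=n+1$, the bundle in (\ref{dual}) is a generalized pull-back of the
quotient bundle in the sense of Horrocks \cite{Hor}. The congruence
$$\prod_{i=1}^{n+1}(1+d_it)\equiv\prod_{i=1}^n(1+e_it)\pmod{t^{n+1}}$$
says that $(d_1,\dots,d_{n+1})$ and $(0,e_1,\dots,e_n)$ have the same sums of
$k$-th powers for $k=1,\dots,n$. Such a pair is an ideal solution of the
Prouhet--Tarry--Escott problem (cf.\ \cite{BI}). Classical solutions give the
following counterexamples:
$$\begin{array}{c|c|c|c}
n&(d_i)&(e_i)&\text{hyperplanes}\\ \hline
3&(1,1,6,6)&(3,4,7)&15\\
4&(1,2,10,14,18)&(4,8,16,17)&46\\
5&(1,1,8,8,15,15)&(3,5,11,13,16)&49
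\end{array}$$
The arrangement (\ref{fifteen}) is the grid of the first type given by
$\ell_1=x_0+x_3$, $\ell_2=x_0+x_1+x_2+x_3$, $\ell_3=x_1$ and $\ell_4=x_2$.

The existence of ideal solutions in every degree is a long-standing problem. We
avoid it by letting $N$ grow.
\end{remark}

\vskip 1 cm
\section{\bf Equal Sums of Powers.}

We need identities between sums of powers in which one side consists of exactly
$n$ prescribed terms.

\begin{prop}\label{powers}
Let $\delta>0$ and $m_1,\dots,m_n\in\ZZ$. There is a constant $M_0$ such that,
for all $\delta$-spaced integers $e_1<\dots<e_n$ with $e_n\ge M_0$, there exist
$N>n$ and positive integers $d_1,\dots,d_N$ with
\begin{equation}\label{cong}
\prod_{i=1}^n(1+it)^{m_i}\cdot\prod_{i=1}^N(1+d_it)\equiv\prod_{i=1}^n(1+e_it)
\pmod{t^{n+1}}.
\end{equation}
\end{prop}

For $s\in\RR$ put $\gamma(s)=(s,s^2,\dots,s^n)$, and for a finite sequence $a$
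of real numbers put $p(a)=\sum_i\gamma(a_i)$. Taking logarithms, we see that
(\ref{cong}) is equivalent to
\begin{equation}\label{sums}
\sum_{i=1}^n m_i\gamma(i)+p(d)=p(e).
\end{equation}
We will solve this equation by rounding a real solution, $n$ terms at a time.
The error made at each step is absorbed by $n$ smaller terms. To measure a
vector $v\in\RR^n$ at the scale $c>0$ we use the norm
$$\|v\|_c=\max_{1\le k\le n}|v_k|\,c^{-k}.$$
For $c'\le c$ we have $\|v\|_{c'}\le(c/c')^n\|v\|_c$. The next lemma describes a
single step.

\begin{lemma}\label{round}
Let $0<\delta\le1/n$. There are constants $0<\varepsilon\le1$ and $C\ge1$ with
the following property. Let $a_1<\dots<a_n$ be $\delta$-spaced real numbers with
$c=a_n\ge1$, and let $v\in\RR^n$ satisfy $\|v\|_c\le\varepsilon$. Then there are
positive integers $b_1,\dots,b_n$ such that
$$\|p(a)+v-p(b)\|_c\le C/c.$$
\end{lemma}

\begin{proof}
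The set $K$ of $\delta$-spaced sequences whose last term is $1$ is a compact
subset of the open cube $(0,2)^n$. The Jacobian determinant of
$p:\RR^n\rightarrow\RR^n$ is $n!$ times a Vandermonde determinant, so it does
not vanish on $K$. By the inverse function theorem, $p((0,2)^n)$ contains an
open neighbourhood of the compact set $p(K)$. Hence it contains all the points
at distance at most $\varepsilon$ from $p(K)$ in the norm $\|\cdot\|_1$, for
some $0<\varepsilon\le1$.

Since $a/c\in K$, rescaling gives a point $y\in(0,2)^n$ with $p(cy)=p(a)+v$. Put
$b_i=\lceil cy_i\rceil$. These are positive integers, $b/c\in[0,3]^n$, and
$|b_i/c-y_i|\le1/c$. If $C\ge1$ is a Lipschitz constant of $p$ on $[0,3]^n$ for
the maximum norm, then
$$\|p(cy)-p(b)\|_c=\|p(y)-p(b/c)\|_1\le C/c.\qedhere$$
\end{proof}

\begin{proof}[Proof of proposition \ref{powers}]
We may assume that $\delta\le1/n$, so that the sequence $u=(1/n,2/n,\dots,1)$ is
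$\delta$-spaced. Take $\varepsilon$ and $C$ from lemma \ref{round}, and put
$$\eta=\frac{\varepsilon}{4n},\qquad c_0=\frac{2^nC}{\varepsilon},\qquad
c_j=2^jc_0.$$

The vectors $\gamma(1),\dots,\gamma(n)$ are a basis of $\RR^n$. Let $\Lambda$ be
the lattice that they generate. The $(n+1)$-st finite difference of $\gamma$
vanishes and $\gamma(0)=0$, so $\gamma(s)\in\Lambda$ for every positive integer
$s$. Choose an integer $L$ such that every vector $v$ with $\|v\|_{c_0}\le C/c_0$
has coordinates of absolute value at most $L$ in this basis. None of these
constants depends on $e$.

Let $M=e_n$ be large, and let $J\ge0$ be the largest integer with
$c_J\le\eta M$. Then $c_J>\eta M/2$. Put
$$w=\sum_{j=0}^Jp(c_ju)+\sum_{i=1}^n(L+m_i)\gamma(i).$$
Since $\|p(c_ju)\|_M\le nc_j/M$, the first sum has norm at most
$2n\eta=\varepsilon/2$ at the scale $M$. The second sum is a fixed vector, so
$\|w\|_M\le\varepsilon$ if $M$ is large enough.

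Apply lemma \ref{round} with $a=e$ and $v=-w$. We obtain a sequence $b^{(J+1)}$
of $n$ positive integers such that
$$v_J=p(e)-w-p(b^{(J+1)})$$
satisfies $\|v_J\|_M\le C/M$. Therefore
$\|v_J\|_{c_J}\le(2/\eta)^nC/M\le\varepsilon$ if $M$ is large enough.

We continue for $j=J,J-1,\dots,0$. Given $v_j$ with
$\|v_j\|_{c_j}\le\varepsilon$, apply the lemma with $a=c_ju$ and $v=v_j$. We
obtain a sequence $b^{(j)}$ of $n$ positive integers such that
$$v_{j-1}=p(c_ju)+v_j-p(b^{(j)})$$
satisfies $\|v_{j-1}\|_{c_j}\le C/c_j$. If $j\ge1$, then
$\|v_{j-1}\|_{c_{j-1}}\le2^nC/c_j\le\varepsilon$, so the next step can be
carried out.

When we add the equalities defining $v_J,\dots,v_{-1}$, the terms $p(c_ju)$
cancel and we are left with
$$v_{-1}=p(e)-\sum_{j=0}^{J+1}p(b^{(j)})-\sum_{i=1}^n(L+m_i)\gamma(i).$$
The right-hand side belongs to $\Lambda$, and $\|v_{-1}\|_{c_0}\le C/c_0$. Hence
$v_{-1}=\sum_iz_i\gamma(i)$ for some integers $z_i$ with $|z_i|\le L$, that is,
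$$\sum_{i=1}^n m_i\gamma(i)+\sum_{j=0}^{J+1}p(b^{(j)})
+\sum_{i=1}^n(L+z_i)\gamma(i)=p(e).$$
Let $d$ consist of the terms of $b^{(0)},\dots,b^{(J+1)}$, together with
$L+z_i\ge0$ copies of $i$ for $i=1,\dots,n$. This sequence has at least $2n$
terms and satisfies (\ref{sums}).
\end{proof}

\vskip 1 cm
\section{\bf Unions of Arrangements.}

Two arrangements are \emph{transversal} if
$$\codim(X\cap Y)=\min\{n+1,\ \codim X+\codim Y\}$$
for every flat $X$ of the first and every flat $Y$ of the second. Any two
arrangements become transversal when one of them is moved by a general element
of $\GL(V)$.

\begin{prop}\label{union}
Let $\cG$ be a grid, and let $\cB$ be a non-empty locally free arrangement
transversal to $\cG$. Then $\cA=\cG\cup\cB$ is locally free and not free, and
$$\pi_\cA(t)\equiv(1+t)\,\pi_\cB(t)\,\pi_\cG(t)\pmod{t^{n+1}}.$$
\end{prop}

All the assertions come from one exact sequence.

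\begin{lemma}\label{mv}
Under the same hypotheses, there is an exact sequence of vector bundles
$$0\rightarrow T_\cA\rightarrow T_\cG\oplus T_\cB\rightarrow T\rightarrow0.$$
\end{lemma}

\begin{proof}
The last map is the difference of the two inclusions, and its kernel is
$T_\cG\cap T_\cB=T_\cA$. We show that it is surjective at each point $P\in\PPn$.

Let $X$ and $Y$ be the intersections in $V$ of the hyperplanes through $P$ that
belong to $\cG$ and to $\cB$ respectively. Since $X\cap Y\neq0$, transversality
gives $\codim(X\cap Y)=\codim X+\codim Y$. So there are affine coordinates
$y_1,\dots,y_k,z_1,\dots,z_{n-k}$ centred at $P$ in which the hyperplanes of
$\cG$ through $P$ are defined by linear forms in the $y_i$, and those of $\cB$
by linear forms in the $z_j$. Near $P$ the fields $\partial/\partial z_j$ belong
to $T_\cG$ and the fields $\partial/\partial y_i$ belong to $T_\cB$. This proves
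surjectivity.

Finally, $T_\cA$ is locally free because it is the kernel of a surjection of
vector bundles.
\end{proof}

\begin{proof}[Proof of proposition \ref{union}]
By lemma \ref{mv}, $\cA$ is locally free. Since $\HH^1(T(-1))=0$, the same lemma
shows that $\HH^1(T_\cA(-1))$ maps onto $\HH^1(T_\cG(-1))$. The latter is
non-zero by proposition \ref{grid}, so $\cA$ is not free by (\ref{test}).

Dualizing the sequence of the lemma and twisting by $\cO(1)$, we get
$$c_t(T_\cA^*(1))\cdot c_t(T^*(1))=c_t(T_\cG^*(1))\cdot c_t(T_\cB^*(1)).$$
The Euler sequence gives $c_t(T^*(1))=(1+t)^{-1}$, and the formula for $\pi_\cA$
follows from (\ref{chern}).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Suppose first that $\cB$ is empty. Apply proposition \ref{powers} with
$m_1=\dots=m_n=0$, and let $\cA$ be a grid of type $(d_1,\dots,d_N)$ defined
over $\QQ$ (lemma \ref{exist}). By proposition \ref{grid}, $\cA$ is locally free
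and $T_\cA$ is indecomposable, so $\cA$ is not free. Moreover $\pi_\cA(t)$ is
congruent to $\prod_i(1+e_it)$ modulo $t^{n+1}$. Both polynomials have degree at
most $n$, so they are equal.

Suppose now that $\cB$ is not empty. The Grothendieck group of $\PPn$ is
generated by $\cO,\cO(1),\dots,\cO(n)$. Writing the class of $T_\cB^*(1)$ in
terms of these generators and using (\ref{chern}), we find integers
$m_1,\dots,m_n$ with
$$(1+t)\,\pi_\cB(t)\equiv\prod_{i=1}^n(1+it)^{m_i}\pmod{t^{n+1}}.$$
Apply proposition \ref{powers} with these integers. In a general system of
coordinates, the grid $\cG$ of type $(d_1,\dots,d_N)$ given by lemma \ref{exist}
is transversal to $\cB$. By propositions \ref{grid} and \ref{union}, the
arrangement $\cA=\cG\cup\cB$ is locally free and not free, and $\pi_\cA(t)$ is
congruent to the left-hand side of (\ref{cong}). As before, we conclude that
$\pi_\cA(t)=\prod_i(1+e_it)$.
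\end{proof}

\begin{remark}
Topological complex bundles of rank $n$ on $\PPn$ are determined by their Chern
classes (cf.\ \cite{OSS}). So, in theorem \ref{main}, $T_\cA$ is topologically
isomorphic to $\bigoplus_i\cO(1-e_i)$, the logarithmic bundle of a free
arrangement with exponents $(1,e_1,\dots,e_n)$.

The theorem does not decide Terao's conjecture. The proof of proposition
\ref{grid} applies to every arrangement with the lattice of a grid, and shows
that none of them is free. Nor does the theorem cover repeated roots: we do not
know whether a locally free arrangement in $\PPn$, $n\ge3$, with
$\pi_\cA(t)=(1+et)^n$ must be free.
\end{remark}

\vskip 1 cm

\begin{thebibliography}{Yos2}

\bibitem[Abe]{Abe} T.~Abe, \emph{Divisionally free arrangements of hyperplanes},
Invent. Math. \textbf{204} (2016), 317--346.

\bibitem[BI]{BI} P.~Borwein, C.~Ingalls, \emph{The Prouhet--Tarry--Escott
problem revisited}, Enseign. Math. \textbf{40} (1994), 3--27.

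\bibitem[DK]{DK} I.~Dolgachev, M.~Kapranov, \emph{Arrangements of hyperplanes
and vector bundles on $\PPn$}, Duke Math. J. \textbf{71} (1993), 633--664.

\bibitem[EG]{EG} E.~G.~Evans, P.~Griffith, \emph{The syzygy problem}, Ann. of
Math. \textbf{114} (1981), 323--333.

\bibitem[Hor]{Hor} G.~Horrocks, \emph{Examples of rank three vector bundles on
five-dimensional projective space}, J. London Math. Soc. \textbf{18} (1978),
15--27.

\bibitem[JP]{JP} M.~Jambu, S.~Papadima, \emph{A generalization of fiber-type
arrangements and a new deformation method}, Topology \textbf{37} (1998),
1135--1164.

\bibitem[Kam]{Kam} E.~Kamke, \emph{Verallgemeinerungen des
Waring--Hilbertschen Satzes}, Math. Ann. \textbf{83} (1921), 85--112.

\bibitem[MS]{MS} M.~Musta\c{t}\u{a}, H.~Schenck, \emph{The module of logarithmic
$p$-forms of a locally free arrangement}, J. Algebra \textbf{241} (2001),
699--719.

\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider, H.~Spindler, \emph{Vector bundles on
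complex projective spaces}, Progress in Mathematics 3, Birkh\"auser, 1980.

\bibitem[OT]{OT} P.~Orlik, H.~Terao, \emph{Arrangements of hyperplanes},
Grundlehren der mathematischen Wissenschaften 300, Springer, 1992.

\bibitem[Ter]{Ter} H.~Terao, \emph{Generalized exponents of a free arrangement
of hyperplanes and Shepherd--Todd--Brieskorn formula}, Invent. Math.
\textbf{63} (1981), 159--179.

\bibitem[Yos1]{Yos1} M.~Yoshinaga, \emph{Characterization of a free arrangement
and conjecture of Edelman and Reiner}, Invent. Math. \textbf{157} (2004),
449--454.

\bibitem[Yos2]{Yos2} M.~Yoshinaga, \emph{Freeness of hyperplane arrangements and
related topics}, Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014), 483--512.

\end{thebibliography}

\end{document}
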